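\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[A decomposition theorem for unitaries in free products]{A decomposition theorem for unitaries in full free products of C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe, by generators and relations, the group of components of the unitary group of a full free product of C*-algebras amalgamated over a finite-dimensional subalgebra. We deduce that $A\ast B$ is not $K_1$-injective as soon as each factor contains an isometry not homotopic to $1$, which confirms an expectation of Ravnanger, R{\o}rdam and Toyota, and that every free group is determined, among all discrete groups, by its full C*-algebra.
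\end{abstract}

\maketitle

\section{Introduction}

For a unital C*-algebra $R$ let $\pi(R)=U(R)/U_0(R)$ be the group of components of its unitary group. The stable version of this group is $K_1(R)$, and for full free products $K_1$ is given by an exact sequence \cite{Thomsen}. In this paper we compute $\pi$ itself for full free products, and apply the answer to two problems: $K_1$-injectivity, and the recovery of a group from its C*-algebra.

The setting comes from work of Bellier and Shulman \cite{BS}. They write graph C*-algebras as free products amalgamated over a finite-dimensional subalgebra, and then obtain residual finite-dimensionality by making representations of the two factors agree on that subalgebra. We use a similar matching of representations to split an invertibility condition over the free product into one inequality over each factor (Lemma \ref{separator}). The possible splittings form a convex set, and this convexity yields the following decomposition.

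\bigskip

{\bf Theorem} (Theorem \ref{main}) {\it Let $C=A\ast_DB$ with $D$ finite-dimensional. Consider the $C$-modules $(X\otimes_AC)\oplus(Y\otimes_BC)$, where $X$ and $Y$ are finitely generated projective. Up to homotopy, every isomorphism between two of them is a product of isomorphisms defined over the factors and of moves that carry a $D$-module from one summand to the other. Two such products are homotopic if and only if this follows from the relations {\rm (R1)--(R3)} of Definition \ref{groupoid}.}

\bigskip

This is a homotopical counterpart, with relations as well as generators, of Bergman's theorem on modules over coproducts of rings \cite{Bergman}, from which we take the name \emph{transfer} for the moves. The proof also uses Higman's linearization trick, in a form close to the Mayer--Vietoris presentations of Waldhausen \cite{Waldhausen} and to the realizations of linear systems theory.

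\medskip

A unital C*-algebra $R$ is {\it $K_1$-injective} if $\pi(R)\to K_1(R)$ is injective. Blanchard, Rohde and R{\o}rdam \cite{BRR} asked whether all properly infinite C*-algebras are $K_1$-injective, and reduced the question to $\cO_\infty\ast\cO_\infty$. Ravnanger, R{\o}rdam and Toyota \cite{RRT} recently answered it in the negative by an indirect argument, so $U(\cO_\infty\ast\cO_\infty)$ is disconnected. At the end of their paper they suggest that $A\ast B$ should fail to be $K_1$-injective for most $A$ and $B$. We prove this in a precise form, with an explicit unitary.\footnote{The bibliography of \cite{Blanchard} lists a 2007 lecture of Blackadar on nonstable K-theory of unital free products, which we have not seen.}

\bigskip

{\bf Theorem} (Theorem \ref{K1}) {\it If $A$ and $B$ each contain an isometry that is not homotopic to $1$ through isometries, then $A\ast B$ is not $K_1$-injective.

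Conversely, suppose that $A$ contains no such isometry. If $B$ is not properly infinite, or if $A$ has stable rank one, then $A\ast B$ is $K_1$-injective exactly when $B$ is.}

\bigskip

The converse is false without an additional hypothesis (Remark \ref{sphere}). In the case that it leaves out we obtain a presentation of $\pi(A\ast B)$, but no closed criterion. For finite factors and for purely infinite simple factors, the group has a simple form.

\bigskip

{\bf Theorem} (Theorems \ref{finite} and \ref{purely}) {\it

1) If $A$ and $B$ are finite, then $\pi(A\ast B)\cong\pi(A)\ast\pi(B)$.

2) If $A$ and $B$ are purely infinite and simple, then $\pi(A\ast B)\cong K_1(A\ast B)\ast\mathbb Z$. In particular $\pi(\cO_\infty\ast\cO_\infty)\cong\mathbb Z$ and $\pi(\cO_2\ast\cO_2)\cong\mathbb Z\ast\mathbb Z$.}

\bigskip

The C*-superrigidity problem asks which discrete groups are determined by their C*-algebras. For reduced C*-algebras, positive answers are known for torsion-free finitely generated $2$-step nilpotent groups \cite{ER} and for certain amalgamated free products \cite{CI}, among others. On the other hand, Curda, Hua and Slutsky \cite{CHS} have shown that the free group of countably infinite rank is not determined by its reduced C*-algebra. For the full C*-algebra $C^*(\Lambda)$ we know of no earlier answer for any nonabelian free group $\Lambda$. It follows from \cite{AJT} that the commutator of two free generators is nontrivial in $\pi(C^*(\Lambda))$. We show that $\pi(C^*(\Lambda))$ is exactly $\Lambda$, and settle the problem.

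\bigskip

{\bf Theorem} (Corollary \ref{groups} and Theorem \ref{rigid}) {\it Let $\Lambda$ be a free group of any rank, or a group $\mathbb Z^{d_1}\ast\dots\ast\mathbb Z^{d_n}$. Then $\pi(C^*(\Lambda))\cong\Lambda$, and every discrete group $G$ with $C^*(G)\cong C^*(\Lambda)$ is isomorphic to $\Lambda$.}

\section{Preliminaries}

All C*-algebras are unital and nonzero, and all inclusions are unital. We write $h>0$ if $h$ is positive and invertible.

\subsection{Modules}
A {\it module} over a C*-algebra $R$ is a right Hilbert module isomorphic to $pR^n$ for a projection $p\in M_n(R)$. Maps of modules are $R$-linear. Let $\Pi(R)$ be the groupoid of $R$-modules and homotopy classes of isomorphisms. By polar decomposition, the automorphism group of the module $R$ in $\Pi(R)$ is $\pi(R)$. We use the following standard facts freely.

\smallskip

(1) A map $a$ is onto if and only if $aa^*>0$. In this case $\ker a$ is the range of the projection $1-a^*(aa^*)^{-1}a$, which depends continuously on $a$.

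\smallskip

(2) For $R\subset S$ put $X_S=X\otimes_RS$. We denote a map and the map it induces over $S$ by the same letter. Since $\End(X)\subset\End(X_S)$, a map is onto, or invertible, over $R$ if and only if it is so over $S$. If $a$ is onto, then its kernel over $S$ is $(\ker a)_S$.

\smallskip

(3) If $(q_r)_{r\in[0,1]}$ is a continuous path of projections on a module $Z$, then there is a continuous path of isomorphisms $q_0Z\to q_rZ$ starting at the identity. The homotopy class of the resulting isomorphism $q_0Z\to q_1Z$ depends only on the homotopy class of $(q_r)$ with fixed endpoints. We call it the {\it transport} along the path.

\subsection{Amalgamated free products}
For $D\subset A$ and $D\subset B$, the full amalgamated free product $A\ast_DB$ is the C*-algebra whose representations are the pairs of representations of $A$ and $B$ on one Hilbert space that agree on $D$. It contains $A$ and $B$. We put $A\ast B=A\ast_{\mathbb C}B$.

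\begin{theorem}[{\cite[Th. 2.7]{Thomsen}}]\label{sequence}
There is an exact sequence
$$0\to K_1(A)\oplus K_1(B)\to K_1(A\ast B)\to\mathbb Z\to K_0(A)\oplus K_0(B),$$
in which the last map sends $1$ to $([1],-[1])$.
\end{theorem}

This is stated in \cite{Thomsen} for separable algebras, and the general case follows by passing to inductive limits.

A C*-algebra is {\it residually finite-dimensional} (RFD) if its finite-dimensional representations separate points. Such an algebra is {\it finite}, that is, all its isometries are unitaries.

\begin{theorem}[\cite{Choi,EL}]\label{RFD}
Full C*-algebras of free groups are RFD. If $A$ and $B$ are RFD, then so is $A\ast B$.
\end{theorem}

\subsection{$K_1$-injectivity}
We collect the known results that will be needed.

\begin{theorem}\label{known}
\begin{enumerate}
\item {\rm(\cite{Cuntz})} If $R$ is properly infinite, then $\pi(R)\to K_1(R)$ is onto. If $R$ is purely infinite and simple, then nonzero $R$-modules with the same $K_0$-class are isomorphic, and $\pi(\End(X))\to K_1(R)$ is bijective for $X\ne0$.
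\item {\rm(\cite[Lemma 2.4]{BRR})} Let $u\in U(R)$ have trivial $K_1$-class and commute with a projection $p$ such that $p$ and $1-p$ are properly infinite and full. Then $u\in U_0(R)$.
\item {\rm(\cite{Rieffel1,Rieffel2})} If $R$ has stable rank one, then $R$-modules have cancellation, and $\pi(M_k(R))\to K_1(R)$ is bijective for all $k\ge1$.
\end{enumerate}
\end{theorem}

\section{The decomposition theorem}

In this section $D$ is finite-dimensional and $C=A\ast_DB$. A {\it pair} $O=(X,Y)$ consists of an $A$-module $X$ and a $B$-module $Y$, and we put $|O|=X_C\oplus Y_C$. A {\it diagonal map} $(f,g):O\to O'$ consists of a map of $A$-modules and a map of $B$-modules. It induces $f\oplus g:|O|\to|O'|$. The canonical associativity and unit isomorphisms for $\oplus$ are suppressed.

\begin{definition}\label{groupoid}
Let $\cG$ be the groupoid whose objects are the pairs and which has the following presentation. The generators are the diagonal isomorphisms and the {\it transfers}
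$$t_{X,V,Y}:(X\oplus V_A,Y)\to(X,V_B\oplus Y),$$
where $V$ is a nonzero $D$-module. The relations are:

\smallskip

(R1) diagonal isomorphisms compose as maps, and homotopic ones are equal;

\smallskip

(R2) $t_{X',V',Y'}\circ(f\oplus h,g)=(f,h\oplus g)\circ t_{X,V,Y}$ for all isomorphisms $f:X\to X'$, $h:V\to V'$, $g:Y\to Y'$;

\smallskip

(R3) $t_{X,V\oplus V',Y}=t_{X,V,V'_B\oplus Y}\circ t_{X\oplus V_A,V',Y}$.
\end{definition}

For $V=0$ we let $t_{X,V,Y}$ denote the identity. There is a functor
$$F:\cG\to\Pi(C)$$
that sends $O$ to $|O|$, $(f,g)$ to $f\oplus g$, and $t_{X,V,Y}$ to the identity map of $X_C\oplus V_C\oplus Y_C$. We are going to prove that $F$ is bijective on morphisms by constructing its inverse.

\subsection{Systems and separators}
Let $(Z,Z')$ be a pair and $W$ a $D$-module. A {\it system} $P=(a,b)$ consists of maps $a:Z\to W_A$ and $b:Z'\to W_B$ such that $aa^*+bb^*>0$ on $W_C$. This means that the row $(a,-b):Z_C\oplus Z'_C\to W_C$ is onto. Its kernel is the $C$-module
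$$K(P)=\{(z,z')\in Z_C\oplus Z'_C\;|\;az=bz'\}.$$
A {\it separator} of $P$ is a self-adjoint $s\in\End(W)$ such that
$$aa^*-s>0\ \text{ on }W_A,\qquad bb^*+s>0\ \text{ on }W_B.$$
The separators of $P$ form an open convex set.

The next lemma is the only step of the proof in which it matters that $C$ is the full free product. For $D=\mathbb C$ it is in substance the known description of $A+B\subset A\ast B$ as a coproduct of operator systems \cite{KerrLi,Fritz}. Similar separation arguments are used in robust control theory.

\begin{lemma}\label{separator}
Every system has a separator.
\end{lemma}

\begin{proof}
We may assume $W=pD^n\ne0$. Put $h=aa^*\in pM_n(A)p$ and $k=bb^*\in pM_n(B)p$, and suppose there is no separator. Then the real affine space of all $(h-s,k+s)$ misses the open cone of positive invertible elements of $pM_n(A)p\oplus pM_n(B)p$. By the Hahn--Banach theorem there are positive functionals $\varphi,\psi$ on the two summands, not both zero, with
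$$\varphi(h-s)+\psi(k+s)\le0$$
for all self-adjoint $s\in pM_n(D)p$. Hence $\varphi$ and $\psi$ agree on $pM_n(D)p$, and after scaling both are states. Composing with $x\mapsto pxp$, we regard them as states of $M_n(A)$ and $M_n(B)$ that agree on $M_n(D)$.

By the GNS construction they are the vector states of unit vectors $\xi\in H^n$ and $\eta\in (H')^n$, where $H$ carries a representation of $A$ and $H'$ one of $B$. Add to each of these $\kappa$ copies of a faithful representation, for one sufficiently large infinite cardinal $\kappa$. Then every irreducible representation of $D$ has multiplicity $\kappa$ in both $H$ and $H'$.

We have $\langle d\xi_j,\xi_i\rangle=\langle d\eta_j,\eta_i\rangle$ for $d\in D$. So $d\xi_i\mapsto d\eta_i$ is a $D$-linear unitary between the finite-dimensional spaces $\sum D\xi_i$ and $\sum D\eta_i$. The multiplicities in their orthogonal complements are still $\kappa$, so it extends to a $D$-linear unitary $H\to H'$. Identifying $H$ with $H'$ in this way, we obtain a representation of $C$ in which $p\xi=\xi$ and
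$$\langle(h+k)\xi,\xi\rangle=\varphi(h)+\psi(k)\le0.$$
This contradicts $h+k>0$.
\end{proof}

Fix $Z,Z',W$. Let $\cE$ be the space of triples $\sigma=(a,b,s)$ such that $(a,b)$ is a system with separator $s$. For $\lambda\in\mathbb R$ let $\cE_\lambda\subset\cE$ be the open set on which $s-\lambda$ is an invertible separator. These sets cover $\cE$, even if $\lambda$ is restricted to a given neighbourhood of $0$.

For $\sigma\in\cE_\lambda$ let $e_\lambda$ be the spectral projection of $s$ for $(\lambda,\infty)$, and let $e_\lambda^\perp=1-e_\lambda$. Compressing the two inequalities for $s-\lambda$, we see that
$$e_\lambda a:Z\to e_\lambda W_A\quad\text{and}\quad e_\lambda^\perp b:Z'\to e_\lambda^\perp W_B$$
are onto. Therefore the pair
$$O_\lambda(\sigma)=(X_\lambda,Y_\lambda):=(\ker e_\lambda a,\ \ker e_\lambda^\perp b)$$
depends continuously on $\sigma\in\cE_\lambda$. Transport along a path in $\cE_\lambda$ is thus a morphism of $\cG$.

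Let $\sigma\in\cE_\lambda\cap\cE_\mu$ with $\lambda<\mu$, and put $e=e_\lambda-e_\mu$ and $V=eW$. Then $ea$ maps $X_\mu$ onto $V_A$ with kernel $X_\lambda$, and $eb$ maps $Y_\lambda$ onto $V_B$ with kernel $Y_\mu$. Together with any retractions onto the kernels, these maps give coordinates
\begin{equation}\label{coordinates}
X_\mu\cong X_\lambda\oplus V_A,\qquad Y_\lambda\cong V_B\oplus Y_\mu.
\end{equation}
Retractions form a convex set, so the coordinates are unique up to homotopy. They turn $t_{X_\lambda,V,Y_\mu}$ into a morphism
$$t_{\lambda\mu}:O_\mu(\sigma)\to O_\lambda(\sigma).$$
We put $t_{\mu\lambda}=t_{\lambda\mu}^{-1}$ and $t_{\lambda\lambda}=\mathrm{id}$.

Now let $\ell$ be a path in $\cE$ from $\sigma\in\cE_0$ to $\sigma'\in\cE_0$. Divide it into pieces, each contained in some $\cE_\lambda$, and call $\lambda$ the {\it label} of the piece. Give the two endpoints the label $0$. Composing the transports along the pieces with the morphisms $t_{\lambda\mu}$ at the changes of label, we get a morphism
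$$\Gamma(\ell):O_0(\sigma)\to O_0(\sigma').$$

\begin{lemma}\label{Gamma}
$\Gamma(\ell)$ depends only on the homotopy class of $\ell$ with fixed endpoints, and $\Gamma$ respects concatenation.
\end{lemma}

\begin{proof}
{\bf Claim 1}: $t_{\lambda\mu}t_{\mu\nu}=t_{\lambda\nu}$ on $\cE_\lambda\cap\cE_\mu\cap\cE_\nu$.

\smallskip

{\it Proof of Claim 1}: We may assume $\lambda<\mu<\nu$. Put $V=(e_\lambda-e_\mu)W$ and $V'=(e_\mu-e_\nu)W$. Coordinates \eqref{coordinates} for $(\lambda,\nu)$ read
$$X_\nu=X_\lambda\oplus V_A\oplus V'_A,\qquad Y_\lambda=V_B\oplus V'_B\oplus Y_\nu.$$
In them $X_\mu=X_\lambda\oplus V_A$ and $Y_\mu=V'_B\oplus Y_\nu$, and these decompositions are also coordinates for $(\lambda,\mu)$ and $(\mu,\nu)$. So the claim follows from (R2) and (R3).

\medskip

{\bf Claim 2}: $t_{\lambda\mu}$ commutes with transport along paths in $\cE_\lambda\cap\cE_\mu$.

\smallskip

{\it Proof of Claim 2}: Let $\lambda<\mu$, and trivialize the continuous families $X_\lambda$, $V$ and $Y_\mu$ along the path. With orthogonal retractions the coordinates \eqref{coordinates} are continuous, so they yield trivializations of $X_\mu$ and $Y_\lambda$. For these trivializations the claim is (R2).

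\medskip

Refining the division does not change $\Gamma(\ell)$. By the two claims, neither does changing the label of a piece. So $\Gamma(\ell)$ is well defined and respects concatenation. By subdividing the square, any homotopy breaks into finitely many homotopies, each of which moves one piece inside a single $\cE_\lambda$. These do not change the transport.
\end{proof}

Next we compare $|O_\lambda(\sigma)|$ with $K(P)$, where $P=(a,b)$. For $\sigma\in\cE_\lambda$ put
\begin{equation}\label{deformation}
P_r=\big((e_\lambda+re_\lambda^\perp)a,\ (re_\lambda+e_\lambda^\perp)b\big),\qquad 0\le r\le1.
\end{equation}

\begin{lemma}\label{theta}
Each $P_r$ is a system, so transport along $K(P_r)$ is a morphism
$$\theta_\lambda(\sigma):|O_\lambda(\sigma)|=K(P_0)\to K(P)$$
of $\Pi(C)$. If $\ell$ is a path from $\sigma\in\cE_0$ to $\sigma'\in\cE_0$ along which $P$ is constant, then
$$\theta_0(\sigma')\,F(\Gamma(\ell))=\theta_0(\sigma).$$
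\end{lemma}

\begin{proof}
Let $s-\nu$ be a separator. Let $f,g\ge0$ be functions of $s$ such that $f^2+g^2\ge1$ and $(f^2-g^2)(s-\nu)\ge0$. For some $\varepsilon>0$ we then have
\begin{equation}\label{estimate}
faa^*f+gbb^*g\ \ge\ f^2(s-\nu+\varepsilon)+g^2(\nu-s+\varepsilon)\ \ge\ \varepsilon .
\end{equation}
So $(fa,gb)$ is a system. Taking $\nu=\lambda$ proves the first assertion.

By homotopy invariance of transport, $\theta_\lambda$ is compatible with transport along paths in $\cE_\lambda$. It remains to show that $\theta_\lambda F(t_{\lambda\mu})=\theta_\mu$ for $\lambda<\mu$. With $e=e_\lambda-e_\mu$, consider
$$P_{r,p,q}=\big((e_\mu+pe+re_\lambda^\perp)a,\ (re_\mu+qe+e_\lambda^\perp)b\big),$$
where $r,p,q\in[0,1]$ and $\max(p,q)=1$. These are systems by \eqref{estimate}, with $\nu=\mu$ if $q=1$ and $\nu=\lambda$ if $p=1$. The parameter space is contractible. Transport along $(r,r,1)$ is $\theta_\mu$, and transport along $(r,1,r)$ is $\theta_\lambda$. For $r=0$, in the coordinates \eqref{coordinates}, the module $K(P_{0,p,q})$ is the isomorphic image of $(X_\lambda)_C\oplus V_C\oplus(Y_\mu)_C$ under
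$$(x,v,y)\mapsto\big((x,qv),(pv,y)\big).$$
Hence transport from $(0,0,1)$ to $(0,1,0)$ is $F(t_{\lambda\mu})$, as required.
\end{proof}

\subsection{Charts}
Let $P$ be a system. For a diagonal map $c=(\xi,\eta):(Z,Z')\to O$ let $\hat c:K(P)\to|O|$ be the restriction of $\xi\oplus\eta$. We call $c$ a {\it chart} of $P$ if $\hat c$ is invertible.

If $c$ is a chart, then $\xi$ and $\eta$ are onto, and $K(P)$ is a complement of $|(\ker\xi,\ker\eta)|$ in $Z_C\oplus Z'_C$. Therefore
$$P^c=(a|_{\ker\xi},\ b|_{\ker\eta})$$
is a system with $K(P^c)=0$. Restriction decreases $aa^*$ and $bb^*$, so every separator of $P^c$ is a separator of $P$.

\begin{lemma}\label{chart}
1) If $N$ is a system with $K(N)=0$, then all its pairs $O_\lambda$ are zero and all its separators are invertible.

2) Let $c:(Z,Z')\to O$ be a chart of $P$, let $s$ be a separator of $P^c$, and let $\sigma=(a,b,s)\in\cE_0$. Then $c$ restricts to a diagonal isomorphism $c_s:O_0(\sigma)\to O$, and $F(c_s)=[\hat c]\,\theta_0(\sigma)$.
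\end{lemma}

\begin{proof}
1) By Lemma \ref{theta}, $|O_\lambda|\cong K(N)=0$. If a separator had a kernel, then for $\lambda<0<\mu$ close to $0$ we would have $V\ne0$ in \eqref{coordinates}. This would give $X_\mu\ne0$.

2) Apply \eqref{deformation} with $\lambda=0$ to both $P$ and $P^c$. By Lemma \ref{theta}, each $(P^c)_r$ is a system and $K((P^c)_r)\cong K(P^c)=0$. So the row of $P_r$ is bijective on $|(\ker\xi,\ker\eta)|$, which means that $c$ is a chart of every $P_r$. Thus $c$ trivializes the family $K(P_r)$. Comparing $r=0$ with $r=1$ gives both assertions.
\end{proof}

Let $c$ and $c'$ be charts of $P$ with targets $O$ and $O'$. By Lemma \ref{separator} there are separators $s$ of $P^c$ and $s'$ of $P^{c'}$. Let $\ell$ be the segment from $(a,b,s)$ to $(a,b,s')$, and define a morphism of $\cG$ by
$$\gamma(P;c,c')=c'_{s'}\,\Gamma(\ell)\,c_s^{-1}:\ O\to O'.$$

\begin{lemma}\label{gamma}
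The morphism $\gamma(P;c,c')$ does not depend on $s$ and $s'$. Moreover:
\begin{enumerate}
\item $F(\gamma(P;c,c'))=[\hat c'\hat c^{-1}]$;
\item $\gamma(P;c',c'')\gamma(P;c,c')=\gamma(P;c,c'')$, and $\gamma(P;c,dc)=d$ for every diagonal isomorphism $d$;
\item $\gamma$ is constant along continuous paths of triples $(P;c,c')$ in which all the modules $Z,Z',W$ and both targets are fixed;
\item $\gamma$ does not change if $P,c,c'$ are precomposed with a diagonal isomorphism;
\item if $N$ is a system with $K(N)=0$, then $\gamma(P\oplus N;c,c')=\gamma(P;c,c')$, where the charts are extended by zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The separators of $P$ form a convex set. By Lemma \ref{Gamma} we may therefore replace $\ell$ by any path of separators of $P$ with the same endpoints. The separators of $P^c$ form a convex set on which $\sigma\in\cE_0$, and the maps $c_s$ trivialize $O_0$ over this set. So $\Gamma$ of the segment from $s$ to another such separator $\tilde s$ is $c_{\tilde s}^{-1}c_s$. The same holds for $c'$. This proves the independence, and (2) follows. Assertion (1) follows from Lemmas \ref{theta} and \ref{chart}.

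(3) The projections onto the kernels of the charts vary continuously, so the same $s$ and $s'$ serve on a small parameter interval. The corresponding segments fill a square in $\cE$. Its two other sides lie in $\cE_0$, and along them $O_0$ is trivialized by the charts. By Lemma \ref{Gamma}, $\gamma$ is locally constant.

(4) A diagonal unitary preserves the separators. It identifies the pairs $O_\lambda$ compatibly with transport and, by (R2), with the $t_{\lambda\mu}$. The general case follows from polar decomposition and (3).

(5) Fix a separator $s_N$ of $N$, and use $s\oplus s_N$ and $s'\oplus s_N$. Choose all labels so close to $0$ that $s_N-\lambda$ is a separator of $N$. By Lemma \ref{chart}, $N$ contributes nothing to the pairs $O_\lambda$ or to the modules $V$. So the two computations of $\gamma$ coincide.
\end{proof}

\subsection{Realizations}
A {\it realization} of a map $T:|O|\to|O'|$ is a triple $(P;c,c')$ such that $c$ is a chart of $P$ with target $O$, $c'$ is a diagonal map with target $O'$, and $T=\hat c'\hat c^{-1}$. If $T$ is invertible, then $c'$ is a chart too, and $\gamma(P;c,c')$ is defined.

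\begin{lemma}\label{segment}
The realizable maps $|O|\to|O'|$ form a vector space. If $(P_i;c_i,c_i')$ realizes $T_i$ for $i=0,1$, and the segment from $T_0$ to $T_1$ consists of invertible maps, then
$$\gamma(P_0;c_0,c_0')=\gamma(P_1;c_1,c_1').$$
\end{lemma}

\begin{proof}
Scalar multiples are realized by scaling $c'$. By Lemma \ref{gamma}(4) we may assume that $P_i$ is defined on a pair $O\oplus Q_i$ and that $c_i$ is the projection onto $O$. Write the row of $P_i$ as $(m_i\ \ n_i)$ and write $c_i'=(d_i\ \ l_i)$ accordingly. Then $n_i$ is invertible over $C$, and
$$T_i=d_i-l_in_i^{-1}m_i.$$
For $\kappa_0,\kappa_1\ge0$ consider the system on $O\oplus Q_0\oplus Q_1$ and the diagonal map given by
$$\begin{pmatrix}\sqrt{\kappa_0}\,m_0&n_0&0\\ \sqrt{\kappa_1}\,m_1&0&n_1\end{pmatrix},\qquad
c'=\big(\kappa_0d_0+\kappa_1d_1\quad \sqrt{\kappa_0}\,l_0\quad \sqrt{\kappa_1}\,l_1\big).$$
The projection onto $O$ is a chart, and we obtain a realization of $\kappa_0T_0+\kappa_1T_1$. This proves the first assertion.

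For $\kappa_0+\kappa_1=1$ these realizations form a continuous path from $(P_0\oplus P_1^{c_1};c_0,c_0')$ to $(P_0^{c_0}\oplus P_1;c_1,c_1')$. The second assertion now follows from Lemma \ref{gamma}(3) and (5).
\end{proof}

In particular, for a realizable isomorphism $T$ the morphism $\Phi(T):=\gamma(P;c,c')$ does not depend on the realization.

\begin{lemma}\label{transfer}
Let $t$ be a transfer or the inverse of a transfer, and let $|t|$ be the identity map that defines $F(t)$. Let $T$ be a realizable map into the domain of $|t|$. Then $|t|T$ is realizable. If $T$ is invertible, then $\Phi(|t|T)=t\,\Phi(T)$.
\end{lemma}

\begin{proof}
Let $t=t_{X,V,Y}$. Consider the system formed by the projections $X\oplus V_A\to V_A$ and $V_B\oplus Y\to V_B$. The charts $(\mathrm{id},\mathrm{pr}_Y)$ and $(\mathrm{pr}_X,\mathrm{id})$ realize $|t|$. We can take $s=-1/4$ and $s'=1/4$, and give the whole segment the label $1/2$. The first change of label and the transport are then trivial, and the last change of label is $t$. So $\Phi(|t|)=t$. Exchanging the charts gives $\Phi(|t^{-1}|)=t^{-1}$.

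Now let $(P;c,c')$ realize $T$, and write $c'=((\xi,\omega),\eta)$ with $\omega:Z\to V_A$. Define a system $P^+$ on $(Z,V_B\oplus Z')$, with values in $W\oplus V$, by
$$a^+z=(az,\omega z),\qquad b^+(v,z')=(bz',v).$$
Forgetting $v$ is an isomorphism $K(P^+)\to K(P)$. So $(P^+;c,c')$ still realizes $T$, where $c$ and $c'$ are extended by zero. With $c''=(\xi,\mathrm{id}\oplus\eta)$ we have $\hat c''=|t|\hat c'$, so $(P^+;c,c'')$ realizes $|t|T$. If $T$ is invertible, then Lemma \ref{gamma}(2) gives
$$\Phi(|t|T)=\gamma(P^+;c',c'')\,\gamma(P^+;c,c')=\Phi(|t|)\Phi(T)=t\,\Phi(T).$$
For the inverse of a transfer we adjoin $V_A$ to $Z$ in the same way.
\end{proof}

\begin{theorem}\label{main}
Let $D$ be finite-dimensional. For all pairs $O$ and $O'$, the functor $F$ is a bijection from $\Hom_{\cG}(O,O')$ onto the set of homotopy classes of isomorphisms $|O|\to|O'|$. In particular
$$\pi(A\ast_DB)\cong\Aut_{\cG}(A,0).$$
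\end{theorem}

\begin{proof}
First we show that realizable maps are dense. The identity is realizable, with $W=0$. Realizable maps are closed under left composition with diagonal maps and, by Lemma \ref{transfer}, with transfers and their inverses. Let $O=(X,Y)$ and $O'=(X',Y')$. Every map $|O|\to|O'|$ is a finite sum of maps
$$\zeta\mapsto\zeta_1w\langle\zeta_0,\zeta\rangle,\qquad \zeta_0\in X\cup Y,\quad \zeta_1\in X'\cup Y',\quad w\in C.$$
If $w$ is a product of elements of $A$ and $B$, such a map is a composition of diagonal maps, of the transfer $t_{0,D,0}:(A,0)\to(0,B)$, and of its inverse. These products span a dense subspace of $C$, so density follows from Lemma \ref{segment}.

The isomorphisms form an open set. Hence every homotopy class contains a realizable isomorphism, and two homotopic realizable isomorphisms are joined by a polygonal path of isomorphisms with realizable vertices. By Lemma \ref{segment}, $\Phi$ is well defined on homotopy classes. By Lemma \ref{gamma}(1), $F\circ\Phi$ is the identity.

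By Lemmas \ref{gamma}(2) and \ref{transfer} we have $\Phi(\mathrm{id})=\mathrm{id}$, and $\Phi(F(g)T)=g\,\Phi(T)$ whenever $g$ is a generator of $\cG$ or the inverse of one. By induction on the length of a word, $\Phi\circ F$ is the identity.
\end{proof}

\section{$K_1$-injectivity of free products}

From now on $D=\mathbb C$ and $C=A\ast B$. We call the transfer $t_{X,V,Y}$ {\it special} if $X=0$, $Y=0$ and $\dim V=1$. Let
$$\tau=t_{0,\mathbb C,0}:(A,0)\to(0,B).$$
Let $\cG'$ be the groupoid obtained by deleting from Definition \ref{groupoid} the special transfers and all relations that contain them. Let $H_A$ and $H_B$ be the automorphism groups of $(A,0)$ and $(0,B)$ in $\cG'$.

\begin{lemma}\label{splitting}
1) If $A$ is finite, then $H_A=\pi(A)$, and $F$ induces an isomorphism $\pi(A)\ast H_B\cong\pi(C)$.

2) If $g:(A,0)\to(0,B)$ is a morphism of $\cG'$, then $F$ induces an isomorphism $H_A\ast\mathbb Z\cong\pi(C)$, where the generator of $\mathbb Z$ goes to $F(g)$.
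\end{lemma}

\begin{proof}
No special transfer occurs in (R3), since $V$ and $V'$ are nonzero there. Relation (R2) expresses each special transfer as $(1,h)\tau(h,1)^{-1}$ for an isomorphism $h:\mathbb C\to V$. As $GL_1(\mathbb C)$ is connected, (R1) shows that this expression does not depend on $h$, and the other instances of (R2) for special transfers follow from it. Thus $\cG$ is obtained from $\cG'$ by freely adjoining the arrow $\tau$.

Adjoining an arrow within a component adds a free factor $\mathbb Z$ to its automorphism group, here generated by $\tau^{-1}g$. Since $F(\tau)=1$, Theorem \ref{main} gives 2).

If $A$ is finite, then $X\oplus A^j\cong A$ with $j\ge1$ forces $X=0$ and $j=1$. So every transfer that starts at a pair diagonally isomorphic to $(A,0)$ is special. No transfer ends at such a pair. Hence the component of $(A,0)$ in $\cG'$ contains only diagonal isomorphisms, does not contain $(0,B)$, and has $H_A=\pi(A)$. Adjoining an arrow between two components produces the free product of their automorphism groups. This gives 1).
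\end{proof}

Applying part 1) to both factors, we obtain

\begin{theorem}\label{finite}
If $A$ and $B$ are finite, then the natural map $\pi(A)\ast\pi(B)\to\pi(A\ast B)$ is an isomorphism.
\end{theorem}

Let $v\in A$ and $w\in B$ be isometries. Put $p=1-vv^*$, $q=1-ww^*$ and
$$u(v,w)=wp+qv^*+wvw^*v^*.$$
For unitary $v$ and $w$ this is their commutator.

\begin{lemma}\label{unitary}
The element $u(v,w)$ is a unitary with trivial $K_1$-class. If $p\ne0$ and $q\ne0$, then $\pi(C)=H_A\ast\mathbb Z$, with $\mathbb Z$ generated by $[u(v,w)]$.
\end{lemma}

\begin{proof}
The matrices
$$\tilde v=\begin{pmatrix}v&p&0\\0&v^*&0\\0&0&1\end{pmatrix},\qquad
\tilde w=\begin{pmatrix}w&0&q\\0&1&0\\0&0&w^*\end{pmatrix}$$
are unitary, and $\tilde w\tilde v\tilde w^*\tilde v^*=u(v,w)\oplus1\oplus1$. This proves the first assertion.

We have isomorphisms $A\cong pA\oplus A$, $x\mapsto(px,v^*x)$, and $B\cong B\oplus qB$, $y\mapsto(w^*y,qy)$. Let $g$ be the composition
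\begin{multline*}
(A,0)\cong(pA\oplus A,0)\to(pA,B)\cong(pA,B\oplus qB)\\
\to(pA\oplus A,qB)\cong(A,qB)\to(0,B\oplus qB)\cong(0,B),
\end{multline*}
in which the middle arrow is the inverse of a transfer and the other two are transfers. If $p,q\ne0$, none of the three is special. Over $C$ the composition is
$$x\mapsto(px,\,w^*v^*x,\,qv^*x)\mapsto w(px+vw^*v^*x)+qv^*x=u(v,w)x.$$
Now apply Lemma \ref{splitting}.
\end{proof}

The unitaries are open and closed in the set of isometries. So all isometries of $A$ are homotopic to $1$ if and only if $A$ is finite and $\pi(A)$ is trivial.

\begin{theorem}\label{K1}
1) If $A$ and $B$ each contain an isometry not homotopic to $1$, then $A\ast B$ is not $K_1$-injective.

2) Suppose that all isometries of $A$ are homotopic to $1$, and that either $B$ is not properly infinite or $A$ has stable rank one. Then $\pi(B)\to\pi(A\ast B)$ is an isomorphism, and $A\ast B$ is $K_1$-injective if and only if $B$ is.
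\end{theorem}

\begin{proof}
1) Let $v\in A$ be a nonunitary isometry if there is one, and a unitary outside $U_0(A)$ otherwise. Choose $w\in B$ in the same way. By Lemma \ref{unitary} it suffices to show that $[u(v,w)]\ne1$ in $\pi(C)$. If both algebras are infinite, this is part of that lemma. If both are finite, it follows from Theorem \ref{finite}.

By symmetry we may now assume that $A$ is finite and $B$ is infinite. Then $u(v,w)=(wvw^*+q)v^*$. The class of $wvw^*+q$ comes from $H_B$: it is obtained by conjugating the automorphism $(v,1)$ of $(A,qB)$ with the morphism $(A,qB)\to(0,B\oplus qB)\cong(0,B)$ of $\cG'$. So the retraction of $\pi(C)=\pi(A)\ast H_B$ onto $\pi(A)$ sends $[u(v,w)]$ to $[v]^{-1}\ne1$.

\medskip

2) Consider the integers $k\ge0$ such that $B^k$ is a direct summand of $B$. For these $k$:
\begin{itemize}
\item the group of automorphisms of $A^k$ is connected;
\item $X\oplus A^j\cong A^k$ implies $j\le k$ and $X\cong A^{k-j}$.
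\end{itemize}
Indeed, if $B$ is not properly infinite then $k\le1$, and this is the hypothesis on $A$. If $A$ has stable rank one, it follows from Theorem \ref{known}(3).

By induction along generators, every pair $O=(X,Y)$ in the component of $(0,B)$ in $\cG$ satisfies $X\cong A^k$ and $B^k\oplus Y\cong B$ for a unique $k$. Define a functor $\Psi$ from this component to $\Pi(B)$ by $\Psi(O)=B^k\oplus Y$ and $\Psi(f,g)=1\oplus g$. On a transfer let $\Psi$ be the isomorphism $B^{k+\dim V}\oplus Y\to B^k\oplus V_B\oplus Y$ given by any basis of $V$, where $X\cong A^k$. The relations hold because the groups $GL_j(\mathbb C)$ are connected. Since $\Psi(1,g)=g$ on $(0,B)$, the map $\pi(B)\to\Aut_{\cG}(0,B)$ is injective.

Let $\kappa_O:O\to(0,\Psi(O))$ be an identification $X\cong A^k$ followed by $t_{0,\mathbb C^k,Y}$. By (R1) it does not depend on the identification. By (R2) and (R3),
$$\kappa_{O'}\,g=(1,\Psi(g))\,\kappa_O$$
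for every generator $g:O\to O'$, and hence for every morphism. As $\kappa_{(0,B)}=\mathrm{id}$, the map $\pi(B)\to\Aut_{\cG}(0,B)$ is also onto.

So $\pi(B)\cong\pi(C)$ by Theorem \ref{main}. The last assertion follows because $K_1(B)\to K_1(C)$ is injective by Theorem \ref{sequence}.
\end{proof}

\begin{remark}\label{sphere}
Part 2) fails for $A=C(S^3)$ and $B=\cO_2$. Here $A$ is finite, $\pi(A)$ is trivial, all $A$-modules are free, and $\pi(M_2(A))\cong\mathbb Z$.

Fix a basis in each $A$-module of rank two, and define a functor $\chi:\cG\to\mathbb Z$ as follows. It vanishes on all generators except those starting at a pair $(X,0)$ with $X$ of rank two. On such a diagonal isomorphism it is the class of its matrix. On such a transfer $t_{X',V,0}$ it is the class of the change from the fixed coordinates to coordinates given by bases of $X'$ and $V$. This is well defined and respects (R1)--(R3), because $X'$ has rank at most one and no transfer ends at a pair $(X,0)$.

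Let $f$ generate $\pi(M_2(A))$. The pairs $(A^2,0)$ and $(A^2,B)$ lie in the component of $(0,B)$. Their automorphisms $(f,1)$ have the same $K_1$-class but different values of $\chi$. So $C(S^3)\ast\cO_2$ is not $K_1$-injective.
\end{remark}

\begin{theorem}\label{purely}
Let $A$ and $B$ be purely infinite and simple. Then
$$\pi(A\ast B)\cong K_1(A\ast B)\ast\mathbb Z,$$
where $\mathbb Z$ is generated by $[u(v,w)]$ for any nonunitary isometries $v\in A$ and $w\in B$. In particular $\pi(\cO_\infty\ast\cO_\infty)\cong\mathbb Z$ and $\pi(\cO_2\ast\cO_2)\cong\mathbb Z\ast\mathbb Z$.
\end{theorem}

\begin{proof}
By Lemma \ref{unitary}, $H_A$ is a subgroup of $\pi(C)$, and we have to show that $H_A\to K_1(C)$ is bijective. The two examples then follow from Theorem \ref{sequence}.

By Theorems \ref{known}(1) and \ref{main}, every class in $K_1(C)$ is represented by $F(g)$ for some word $g$ from $(A,0)$ to itself. Add the summand $pA$, where $p=1-vv^*$, in front of the first module of every pair in this word. The new word has no special transfers. It is an automorphism of $(pA\oplus A,0)\cong(A,0)$ with image $1\oplus F(g)$. Thus $H_A\to K_1(C)$ is onto.

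\medskip

{\bf Claim}: If $u\in U(C)$ and $[u]\in H_A$, then $uv$ is homotopic to $v$ through left invertible elements.

\smallskip

{\it Proof of Claim}: Let $X$ be a nonzero $A$-module. Nonsurjective left invertible maps $A\to X$ exist, and any two are homotopic. Indeed, we may assume that they are isometries. By Theorem \ref{known}(1) their complements are isomorphic, so they differ by a unitary of $X$. Modifying this unitary on the complement, we can make its $K_1$-class trivial, and then it is homotopic to $1$. The same holds over $B$.

So every nonzero pair $O$ determines a homotopy class $j_O$ of left invertible maps $C\to|O|$, induced from either of its nonzero modules. If both modules are nonzero, the two choices have orthogonal ranges and are homotopic along a segment.

Diagonal isomorphisms preserve the classes $j_O$. So does $t_{X,V,Y}$ if $X\ne0$ or $Y\ne0$, since the class can then be represented inside $X$ or $Y$. By (R3), every other nonspecial transfer is a product of two such transfers. Hence $H_A$ preserves $j_{(A,0)}=[v]$, which proves the claim.

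\medskip

Let $[u]\in H_A$ have trivial $K_1$-class. By the claim, the projections $uvv^*u^*$ and $vv^*$ are homotopic. Multiplying $u$ by an element of $U_0(C)$, we may assume that it commutes with $vv^*$. Both $vv^*$ and $1-vv^*$ are properly infinite and full in $A$, and hence in $C$. By Theorem \ref{known}(2), $u\in U_0(C)$.
\end{proof}

\section{Superrigidity for full group C*-algebras}

All groups in this section are discrete. Recall that $C^*(H)\subset C^*(\Lambda)$ for a subgroup $H\subset\Lambda$, and that $C^*(\Lambda\ast\Lambda')=C^*(\Lambda)\ast C^*(\Lambda')$.

\begin{corollary}\label{groups}
If $\Lambda$ is a free product of any family of torsion-free abelian groups, then the natural map $\Lambda\to\pi(C^*(\Lambda))$ is an isomorphism.
\end{corollary}

\begin{proof}
For $\Lambda=\mathbb Z^d$ this is the homotopy classification of maps $\mathbb T^d\to\mathbb T$. The algebras $C^*(\mathbb Z^{d_1}\ast\dots\ast\mathbb Z^{d_n})$ are finite by Theorem \ref{RFD}. So for these groups the assertion follows from Theorem \ref{finite} by induction on $n$. A general $\Lambda$ is a directed union of such groups, and $\pi$ commutes with inductive limits.
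\end{proof}

Let $R_N(\Lambda)=\Hom(\Lambda,U(N))$. An endomorphism $\beta$ of $C^*(\Lambda)$ induces, by composition, a continuous self-map $\beta^*$ of this compact space. If $C^*(\Lambda)$ is RFD and $\beta^*$ is onto for every $N$, then $\beta$ is injective.

\begin{lemma}\label{injective}
Let $\beta$ be a unital endomorphism of $C^*(\Lambda)$. Then $\beta$ is injective in each of the following cases:

1) $\Lambda$ is free and $\beta$ induces the identity on $\pi(C^*(\Lambda))$;

2) $\Lambda=\mathbb Z^{d_1}\ast\dots\ast\mathbb Z^{d_n}$ and $\beta$ is onto.
\end{lemma}

\begin{proof}
By Theorem \ref{RFD} it suffices to show that $\beta^*$ is onto.

1) Let $S$ be a basis of $\Lambda$, so that $R_N(\Lambda)=U(N)^S$. For each $x\in S$ the unitary $\beta(x)$ is homotopic to $x$. Hence $\beta^*$ is homotopic to the identity. For a finite $S_0\subset S$, the composition
$$U(N)^{S_0}\hookrightarrow U(N)^S\xrightarrow{\ \beta^*\ }U(N)^S\to U(N)^{S_0}$$
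is homotopic to the identity of a closed connected manifold, and so it is onto. Thus the image of $\beta^*$ is dense. It is also compact.

2) The space $R=R_N(\Lambda)$ is a compact real algebraic set. By simultaneous diagonalization, the tuples whose first entry has simple spectrum are dense in $R_N(\mathbb Z^d)$. They form an open subset that is a manifold of dimension $N^2+(d-1)N$. So $R=\prod_iR_N(\mathbb Z^{d_i})$ contains a dense open manifold of some dimension $m$. In a triangulation of $R$ the top simplices therefore have dimension $m$ and cover $R$. Their sum is a cycle modulo $2$, as for every compact real algebraic set \cite[\S11.1, \S11.3]{BCR}. Below, all coefficients are $\mathbb Z/2$.

Since $\beta$ is onto, $\beta^*$ is a homeomorphism onto its image. Suppose that $\beta^*$ is not onto. After subdivision, its image lies in a subcomplex $Q$ obtained by deleting one open $m$-simplex. Then $Q$ has fewer $m$-cycles than $R$, so $\dim H^m(Q)<\dim H^m(R)$. But $\dim Q\le m$, so the restriction in \v Cech cohomology
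$$H^m(Q)\to H^m(\beta^*(R))\cong H^m(R)$$
is onto. This is a contradiction.
\end{proof}

\begin{theorem}\label{rigid}
Let $\Lambda$ be a free group of any rank, or a group $\mathbb Z^{d_1}\ast\dots\ast\mathbb Z^{d_n}$. Let $G$ be any group and $\alpha:C^*(G)\to C^*(\Lambda)$ an isomorphism. Then there is a unique group isomorphism $\delta:G\to\Lambda$ such that $\alpha(g)$ is homotopic to $\delta(g)$ for all $g\in G$.
\end{theorem}

\begin{proof}
Identify $\pi(C^*(\Lambda))$ with $\Lambda$ by Corollary \ref{groups}. The only candidate is the homomorphism $\delta(g)=[\alpha(g)]$. Let $H=\delta(G)$, and let $\Delta:C^*(G)\to C^*(\Lambda)$ be induced by $\delta$. Put $\beta=\Delta\circ\alpha^{-1}$, and let $\rho:\Lambda\to\Lambda$ be the map that $\beta$ induces on $\pi(C^*(\Lambda))$. Since
$$\rho(\delta(g))=[\beta(\alpha(g))]=[\Delta(g)]=\delta(g),$$
the endomorphism $\rho$ fixes $H$ pointwise.

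\medskip

{\bf Claim}: $\rho=\mathrm{id}$.

\smallskip

{\it Proof of Claim}: The map $\alpha$ induces an isomorphism $C^*(G^{ab})\to C^*(\Lambda^{ab})$ of the largest commutative quotients. The dual of $\Lambda^{ab}$ is connected, hence so is the dual of $G^{ab}$, and therefore $G^{ab}$ is torsion-free. Corollary \ref{groups}, applied to these two abelian groups, shows that $\delta$ induces an isomorphism $G^{ab}\to\Lambda^{ab}$.

Thus $H$ maps onto $\Lambda^{ab}$, and consequently onto every nilpotent quotient of $\Lambda$. So $\rho$ is the identity modulo every term of the lower central series. These terms have trivial intersection, by the theorem of Magnus for free groups and by \cite{DK} for the other groups considered. The claim follows.

\medskip

The image of $\beta$ is $C^*(H)$. By the Kurosh subgroup theorem, $H$ is a free product of torsion-free abelian groups. By Corollary \ref{groups}, $\rho$ therefore takes values in $H$. Hence $H=\Lambda$, so $\delta$ and $\beta$ are onto.

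By Lemma \ref{injective}, $\beta$ is injective. Then $\Delta$ is injective, and so is $\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJT} S. Araki, I. M. James and E. Thomas, {\it Homotopy-abelian Lie groups}, Bull. Amer. Math. Soc. 66 (1960).

\bibitem{BS} G. Bellier and T. Shulman, {\it Decomposition theorems for unital graph C*-algebras}, arXiv preprint, May 2025.

\bibitem{Bergman} G. M. Bergman, {\it Modules over coproducts of rings}, Trans. Amer. Math. Soc. 200 (1974).

\bibitem{Blanchard} E. Blanchard, {\it $K_1$-injectivity for properly infinite C*-algebras}, arXiv:0804.4624.

\bibitem{BRR} E. Blanchard, R. Rohde and M. R{\o}rdam, {\it Properly infinite $C(X)$-algebras and $K_1$-injectivity}, J. Noncommut. Geom. 2 (2008).

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\it Real algebraic geometry}, Springer, 1998.

\bibitem{CI} I. Chifan and A. Ioana, {\it Amalgamated free product rigidity for group von Neumann algebras}, arXiv:1705.07350.

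\bibitem{Choi} M.-D. Choi, {\it The full C*-algebra of the free group on two generators}, Pacific J. Math. 87 (1980).

\bibitem{Cuntz} J. Cuntz, {\it K-theory for certain C*-algebras}, Ann. of Math. 113 (1981).

\bibitem{CHS} J. Curda, S. Hua and R. Slutsky, {\it C*-algebras constructed using acyclic groups}, arXiv:2611.21817.

\bibitem{DK} G. Duchamp and D. Krob, {\it The lower central series of the free partially commutative group}, Semigroup Forum 45 (1992).

\bibitem{ER} C. Eckhardt and S. Raum, {\it C*-superrigidity of 2-step nilpotent groups}, arXiv:1801.06974.

\bibitem{EL} R. Exel and T. Loring, {\it Finite-dimensional representations of free product C*-algebras}, Internat. J. Math. 3 (1992).

\bibitem{Fritz} T. Fritz, {\it Operator system structures on the unital direct sum of C*-algebras}, Rocky Mountain J. Math. 44 (2014).

\bibitem{KerrLi} D. Kerr and H. Li, {\it On Gromov--Hausdorff convergence for operator metric spaces}, J. Operator Theory 62 (2009).

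\bibitem{RRT} A. G. Ravnanger, M. R{\o}rdam and R. Toyota, {\it Proper infiniteness does not imply $K_1$-injectivity}, arXiv:2612.11305.

\bibitem{Rieffel1} M. A. Rieffel, {\it Dimension and stable rank in the K-theory of C*-algebras}, Proc. London Math. Soc. 46 (1983).

\bibitem{Rieffel2} M. A. Rieffel, {\it The homotopy groups of the unitary groups of noncommutative tori}, J. Operator Theory 17 (1987).

\bibitem{Thomsen} K. Thomsen, {\it On the KK-theory and the E-theory of amalgamated free products of C*-algebras}, J. Funct. Anal. 201 (2003).

\bibitem{Waldhausen} F. Waldhausen, {\it Algebraic K-theory of generalized free products}, Ann. of Math. 108 (1978).

\end{thebibliography}

\end{document}
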